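# Serre's question on zero-cycles of degree one in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serre's question asks whether a torsor under a smooth connected affine group has a rational point as soon as it has a zero-cycle of degree one. We show that the answer is no over every local or global field of characteristic $p>0$, and over every infinite finitely generated field of characteristic $p$. The groups in our examples are unipotent of nilpotency class $p$. Over local and global fields this is sharp: the answer is yes for every group whose Cartan subgroups have class less than $p$.

## 1. Introduction

**Serre's question.** Let $G$ be a smooth connected affine group over a field $k$, and let $X$ be a $G$-torsor with a zero-cycle of degree one. Is $X(k)$ nonempty?

The hypothesis means that $X$ has points over finite extensions whose degrees have greatest common divisor $1$. The question goes back to Serre in the 1960s; see [S1, §2.4]. We use the formulation of [GS, §1] and [ORS, Question 1.4], which allows any field and any smooth connected affine group.

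### Previous results

The answer is known to be yes in the following cases.

- Commutative groups, by restriction and corestriction.
- Unitary groups (Bayer-Fluckiger and Lenstra [BL]) and many semisimple groups (Black [Bl]).
- All connected affine groups over number fields (Sansuc [Sa]).
- Reductive groups in characteristic $\ne2$ with factors of types $A,B,C$ (Bhaskhar [Bh]). Scavia [Sc] recently added factors $\operatorname{Spin}(q)$ of type $D$.
- Constant groups over iterated Laurent series fields over an algebraically closed field of good characteristic (Ofek, Reichstein and Scavia [ORS]).

Over local and global function fields, one can also deduce a positive answer for groups with split unipotent radical, from the local duality of [Loc] and Đonlagić's theorem on the Brauer–Manin obstruction [Đ].

Counterexamples were known for variants of the question: disconnected groups [S2], non-principal homogeneous spaces (Florence [Fl], Parimala [Pa]), and zero-cycles of degree greater than one (Gordon-Sarney and Suresh [GS]). To our knowledge, none was known for the question itself.

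### New results

**Theorem A.** *Let $k$ be a field of characteristic $p>0$ that is either a local field or a finite separable extension of a rational function field $\kappa(t)$, with $\kappa$ arbitrary. There are a smooth connected unipotent $k$-group $U$, a $U$-torsor $X$ and a prime $\ell\neq p$ such that:*

1. *$X$ has points over separable extensions of degrees $p$ and $\ell$;*
2. *$X(k)=\varnothing$;*
3. *$U$ has nilpotency class $p$ and dimension $p(p-1)(p+2)/2$.*

*If $k$ is global, one can also arrange that $X$ has an adelic point.*

This covers all infinite finitely generated fields of characteristic $p$, and also the $C_1$ field $\overline{\mathbf F}_p(t)$.

Write $\mathscr R_{us}(G)$ for the largest split smooth connected unipotent normal $k$-subgroup of $G$. A Cartan subgroup is the centralizer of a maximal torus. It is always nilpotent.

**Theorem B.** *Let $k$ be a local or global field of characteristic $p$, and let $G$ be a smooth connected affine $k$-group. Suppose that the Cartan subgroups of $G/\mathscr R_{us}(G)$ have nilpotency class less than $p$. If $k_1,\dots,k_r$ are finite extensions of $k$ with $\gcd_i[k_i:k]=1$, then*
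$$H^1(k,G)\longrightarrow\prod_i H^1(k_i,G)$$
*is injective.*

The hypothesis holds if the Cartan subgroups of $G$ itself have class less than $p$. It holds for all pseudo-reductive groups and all unirational groups (Remark 5.3). By Theorem A, the bound is optimal over each of these fields.

For a variety $X$ over a global field, let $\operatorname{Br}_{\rm lc}(X)$ be the group of Brauer classes that become constant over every completion. This group accounts for all failures of the Hasse principle for torsors under connected affine groups over number fields [Sa]. The same holds over function fields when the unipotent radical is split [Đ]. That last hypothesis cannot simply be dropped.

**Corollary C.** *Over every global function field there is a torsor $X$ under a smooth connected affine group with $X(\mathbf A_k)^{\operatorname{Br}_{\rm lc}}\neq\varnothing$ and $X(k)=\varnothing$.*

We do not settle Serre's question for semisimple or reductive groups over general fields. Our counterexamples depend on $k$ being imperfect.

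### Method

The starting point is Rosengarten's computation of Tamagawa numbers [R1, §5]. He pushes out the standard presentation of a pseudo-reductive group along an embedding of its central kernel into a commutative group with vanishing cohomological obstructions. The result is an extension of a commutative group by a group with trivial $H^1$.

We carry out this construction for Galois groups of points, and extend it to arbitrary $G$ by a $K_2$ argument. The commutative quotient is then replaced by a nilpotent one. In class less than $p$, a zero-cycle of degree one on a torsor under a nilpotent group has a canonical barycentre, and this proves Theorem B. In class $p$ barycentres need not exist, and Theorem A realizes this failure by a connected algebraic group.

## 2. An explicit counterexample over $\mathbf F_2(t)$

This section is independent of the rest of the paper. Let $k=\mathbf F_2(t)$. For a $k$-algebra $R$ and $f=\sum f_iT^i\in R[T]$, put $f^*=\sum f_i^8t^i$. Both $f\mapsto f_0$ and $f\mapsto f^*$ are ring homomorphisms.

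Consider triples of polynomials $(x,y,z)$ of degrees at most $1,1,2$, with the group law
$$(x,y,z)(x',y',z')=(x+x',\;y+y',\;z+z'+xy').$$
For $\varepsilon\in\{0,1\}$, define $X_\varepsilon\subset\mathbf A^7_k$ by
$$
\begin{aligned}
t^3x_0&=y_0^8+ty_1^8,\\
y_0&=t^3(x_0^8+tx_1^8),\\
z_0+z_0^8+tz_1^8+t^2z_2^8+x_0y_0&=\varepsilon .
\end{aligned}
$$
The first two equations define a subgroup. For two of its elements we have $x^*y'^*=y_0x_0'$, so $z_0+z^*+x_0y_0$ is a homomorphism on it. Thus $X_0$ is a unipotent group and $X_1$ is a torsor under it.

Over $\bar k$, choose $\tau$ with $\tau^8=t$, so that $f^*=f(\tau)^8$. The equations then express $x_0,y_0,z_0$ in terms of the remaining coordinates $x(\tau),y(\tau),z(\tau),z_2$. Hence $X_0$ is geometrically $\mathbf A^4$, and so is smooth and connected.

The torsor $X_1$ has points over extensions of degrees $2$ and $3$:
$$(0,0,\omega)\ \text{ with }\omega^2+\omega=1,\qquad (u^{-1},u,0)\ \text{ with }u^3=t.$$

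It has no point over $\mathbf F_2((t))$. Suppose $(x,y,z)$ is one, and let $a,b,c$ be the minimal valuations of the coefficients of $x,y,z$. Note that $v(f^*)=\min_i(8v(f_i)+i)$ in these degrees.

If one of $x,y$ is zero, so is the other. Otherwise the first two equations give $a+3\le 8b+1$ and $b\le 8a+4$, whence $a\ge0$ and $b\ge1$. In both cases $v(x_0y_0)\ge1$. If $c<0$, then $v(z^*)\le 8c+2<c$, contradicting the third equation. So $z$ is integral. The third equation now reduces to $z_0+z_0^8=1$ in $\mathbf F_2$, which is impossible.

## 3. Counterexamples in every characteristic

Let $F=\mathbf F_Q$ be a finite field of characteristic $p$. Let $E/F$ have degree $p$, and let $\sigma$ generate its Galois group. Choose a prime $\ell$ dividing $(Q^p-1)/(Q-1)$. This quotient is congruent to $1$ modulo $p$ and to $p$ modulo $Q-1$. Hence $\ell\ne p$ and $\ell\nmid Q-1$. Put
$$M=\mu_\ell(E),\qquad \Gamma=M\rtimes\langle\sigma\rangle .$$
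Then $M\cap F^\times=1$, and $\Gamma$ is nonabelian of order $p\ell$.

### 3.1. A torsor without a fixed point

For a commutative $F$-algebra $R$, form the skew polynomial ring $(E\otimes_FR)[\Pi]$ with $\Pi a=\sigma(a)\Pi$. Let
$$\mathcal G(R)=\Big\{1+\sum_{i=1}^pa_i\Pi^i\Big\}\subset\big((E\otimes_FR)[\Pi]/(\Pi^{p+1})\big)^\times .$$
The group $\Gamma$ acts on $\mathcal G$: the element $\sigma$ acts on coefficients, and $M$ acts by conjugation. Call this action $\rho$.

Fix $\theta\in E$ of trace $1$, and complete it to an $F$-basis of $E$ by elements of trace $0$. Give weight $i$ to the coordinates of $a_i$ in this basis.

**Lemma 3.1.** *There is a $\Gamma$-invariant homomorphism $\nu:\mathcal G\to\mathbf G_a$ over $F$ with the following properties.*

1. *It has the form $\nu=\operatorname{Tr}(a_p)+P(a_1,\dots,a_{p-1})$, where $P$ is a weighted homogeneous polynomial of weight $p$.*
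2. *The element $1+\Pi$ is fixed by $\sigma$, the element $1+\theta\Pi^p$ is fixed by $M$, and $\nu$ takes the value $1$ on both.*
3. *For every $R$, the map $\nu$ vanishes on $\mathcal G(R)^\Gamma$.*

*Proof.* Put $s=\Pi^p$. The skew polynomial ring is a free left module over the commutative ring $(E\otimes R)[s]$, with basis $1,\Pi,\dots,\Pi^{p-1}$. Let $d(g)$ be the determinant of right multiplication by $g$. It is multiplicative, hence invariant under $M$.

We have $\sigma(g)\Pi=\Pi g$, and $d(\Pi)=\pm s$ is not a zero divisor. So $d(\sigma g)=d(g)$. Comparing matrix entries also gives $d(\sigma g)=\sigma d(g)$. Therefore $d(g)\in R[s]$.

Let $g=\sum_ja_j\Pi^j$ with $a_0=1$. The term $a_j\Pi^j$ contributes $\sigma^i(a_j)s^{\lfloor(i+j)/p\rfloor}$ to row $i$ and column $i+j \bmod p$. So in every term of the determinant, the indices $j$ add up to $p$ times the exponent of $s$. It follows that
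$$d(g)\equiv1+\nu(g)s\pmod{s^2},$$
where $\nu$ is weighted homogeneous of weight $p$. In particular $\nu(g)$ depends only on $g$ modulo $\Pi^{p+1}$, and $\nu$ is a $\Gamma$-invariant homomorphism on $\mathcal G$.

We have
$$d(1+a\Pi^p)=\prod_i(1+\sigma^i(a)s),\qquad d(1+\Pi)=1+(-1)^{p-1}s=1+s.$$
These formulas give (1) and (2).

For (3), take $1\neq\zeta\in M$. It multiplies $a_i$ by $\zeta/\sigma^i(\zeta)$, which differs from $1$ for $0<i<p$. A fixed element therefore has $a_1=\dots=a_{p-1}=0$. Invariance under $\sigma$ gives $a_p\in R$, so $\nu=pa_p=0$. ∎

For $Q=2$ the kernel of $\nu$ on $\mathcal G(F)$ is the quaternion group, with an action of $S_3$. That example goes back to Losey and Stonehewer [LS]; see [BMR] for related actions on unipotent groups.

The kernel of $\nu$ is a split unipotent group, so its Galois twists have no nontrivial torsors. We now replace it by a group that has very few rational points.

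### 3.2. A ring of non-split groups

Let $k\supset F$ be a field, let $t\in k\setminus k^p$, and let $q=Q^e\ge p^2$. For a $k$-algebra $R$ and $f=\sum f_iT^i\in R[T]$, put $f^*=\sum f_i^qt^i$. For $n\geq 1$ define
$$A_n(R)=\{f\in R[T]:\ \deg f\le n,\ f_0=f^*\}.$$
Both $f\mapsto f_0$ and $f\mapsto f^*$ are homomorphisms of $F$-algebras. Hence $A_n(R)$ is an $F$-vector space containing $F$, and
$$A_m(R)\,A_n(R)\subset A_{m+n}(R).\tag{3.1}$$

Over $\bar k$, choose $\tau$ with $\tau^q=t$. The equation becomes $f_0=f(\tau)^q$, and $f_0,f(\tau)$ are independent linear forms. So $A_n$ is geometrically an affine space of dimension $n$.

**Lemma 3.2.**

1. *Let $L=\lambda((u))$ be an extension of $k$, with $\lambda$ perfect and $t\notin L^p$. For all large $q$, every element of $A_p(L)$ has integral coefficients.*
2. *Let $L\supset k\supset\kappa(t)$, with $L/\kappa(t)$ finite separable and $t$ transcendental over $\kappa$. For all large $q$, we have $A_p(L)=L\cap\mathbf F_q$.*

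*Proof.* (1) Let $w$ be the normalized valuation. The element $t$ has degree $p^2$ over the complete field $L^{p^2}$, so $1,t,\dots,t^p$ are linearly independent over that field. All norms on a finite-dimensional space over a complete field are equivalent. Hence there is $c\ge0$ such that
$$w\Big(\sum_{i=0}^py_it^i\Big)\le c+\min_iw(y_i)\qquad\text{for all }y_i\in L^{p^2}.\tag{3.2}$$
Let $0\neq f\in A_p(L)$ and $m=\min_iw(f_i)$. Then
$$m\le w(f_0)=w(f^*)\le qm+c.$$
If $q>c+1$, this forces $m\ge0$.

(2) Replacing $L$ by a compositum $L\bar\kappa$, we may assume that $\kappa$ is algebraically closed. Then $L$ is the function field of a smooth projective curve. Since $dt\ne0$, part (1) applies at every closed point.

At all but finitely many points, $t-a$ is a uniformizer for some $a\in\kappa$. At such a point, write $\sum y_it^i=\sum y_i'(t-a)^i$. The change of coordinates is invertible and has coefficients in $\kappa=\kappa^{p^2}$, so it preserves $p^2$-th powers and the minimal valuation. The nonzero terms on the right have distinct valuations modulo $p^2$. Thus (3.2) holds there with $c=p$.

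One constant $c$ therefore works at all points. For $q>c+1$, the coefficients of any $f\in A_p(L)$ have no poles, so they lie in $\kappa$. The equation $f_0=\sum f_i^qt^i$ then gives $f_i=0$ for $i>0$, and $f_0^q=f_0$. ∎

### 3.3. The group and the torsor

Define
$$W(R)=\Big\{1+\sum a_i\Pi^i\in\mathcal G(R[T]):\ a_i\in E\otimes_FA_i(R)\Big\}.$$
By (3.1), this is a $\Gamma$-stable subgroup, and $\nu$ defines a homomorphism $W\to A_p$ of $k$-groups. Put
$$U^\circ=\ker(\nu:W\to A_p),\qquad X^\circ=\nu^{-1}(1)\subset W.$$

By Lemma 3.1(1) and (3.1), the equation $\nu=0$ simply determines the $\theta$-coordinate of $a_p$. Hence, as a scheme,
$$U^\circ\simeq A_1^{\,p}\times\dots\times A_{p-1}^{\,p}\times A_p^{\,p-1}.$$
So $U^\circ$ is smooth and connected of dimension $p(p-1)(p+2)/2$. The filtration by powers of $\Pi$ shows that it is unipotent of class at most $p$. Since $\mathcal G(F)\subset W(k)$, the scheme $X^\circ$ is a coset of $U^\circ$. It is a torsor on which $\Gamma$ acts compatibly.

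Let $L/k$ be Galois with group $\Gamma$. Let $U$ and $X$ be the twists of $U^\circ$ and $X^\circ$ by $L/k$. Then $X$ is a $U$-torsor. For every subgroup $\Delta\subset\Gamma$,
$$X(L^\Delta)=X^\circ(L)^\Delta,\tag{3.3}$$
where $\Gamma$ acts diagonally, through $\rho$ and through its action on $L$.

By Lemma 3.1(2), $X$ has points over $L^M$ and $L^{\langle\sigma\rangle}$. These fields have degrees $p$ and $\ell$.

### 3.4. Proof of Theorem A

In each case we choose $F$ and $L$ first. We then choose $e$ prime to $p\ell$ and large enough for Lemma 3.2.

**Local fields.** Write $k=F((t))$ and take $L=E((u))$ with $u^\ell=t$. This extension is Galois with group $\Gamma$, and $t\notin L^p$.

Every $f\in A_p(L)$ has integral coefficients. The residue $\bar f_0\in E$ satisfies $\bar f_0^{\,q}=\bar f_0$, so it lies in $E\cap\mathbf F_q=F$. The $F$-algebra homomorphism $\mathcal O_L[T]\to E$, $f\mapsto\bar f_0$, therefore induces a map
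$$X^\circ(L)\longrightarrow\{g\in\mathcal G(F):\nu(g)=1\}.$$
This map takes the diagonal action to $\rho$. The target has no fixed point by Lemma 3.1(3), so $X(k)=\varnothing$ by (3.3).

**Finite separable extensions of $\kappa(t)$.** Let $F$ be any finite subfield of $k$. The field $k$ is Hilbertian [FJ, Thm. 13.4.2]. By Ikeda's theorem, every finite split embedding problem with abelian kernel over a Hilbertian field has a surjective solution [FJ, Prop. 16.4.5]. Applying this twice gives a Galois extension with group $\Gamma$. Let $L$ be any such extension.

Put $F'=L\cap\mathbf F_q$. By Lemma 3.2(2),
$$X^\circ(L)=\{g\in\mathcal G(F'):\nu(g)=1\}.$$
The degree $[F':F]$ divides $e$, which is prime to $|\Gamma|$. So $\Gamma$ acts trivially on $F'$, and the diagonal action is $\rho$. Lemma 3.1(3) again gives $X(k)=\varnothing$.

**Adelic points.** Let $k$ be global with full constant field $F$, and choose $t$ so that $k/F(t)$ is finite separable. Choose distinct monic irreducible polynomials $P_1,P_2\in F[t]$ of the same degree, divisible by $p$, with $P_1$ unramified in $k$. Take
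$$L=kE\big((P_1/P_2)^{1/\ell}\big).$$
The function $P_1/P_2$ has a simple zero in $kE$, so $L/k$ is Galois with group $\Gamma$.

At a zero or pole of $P_1/P_2$, the residue field contains $E$, so the decomposition group lies in $M$. All other places are unramified and have cyclic decomposition groups. A cyclic subgroup of $\Gamma$ lies in $M$ or in a conjugate of $\langle\sigma\rangle$.

Thus every completion of $k$ contains a copy of $L^M$ or of $L^{\langle\sigma\rangle}$. The two points of $X$ found above give points over all completions. These are integral almost everywhere, so they form an adelic point.

Finally, the class of $U$ is exactly $p$. If it were smaller, Lemma 4.1 below, applied to $X(k_s)$, would give a rational point. ∎

### 3.5. Proof of Corollary C

Take $X$ from Theorem A with an adelic point, and let $z=\sum n_xx$ be a zero-cycle of degree one. Let $b\in\operatorname{Br}_{\rm lc}(X)$ restrict to $b_v\in\operatorname{Br}(k_v)$ at each place $v$. The global class
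$$\sum n_x\operatorname{cores}_{k(x)/k}b(x)\in\operatorname{Br}(k)$$
has localization $\deg(z)\,b_v=b_v$. By reciprocity, $\sum_v\operatorname{inv}_v(b_v)=0$. So every adelic point of $X$ is orthogonal to $b$. ∎

## 4. Barycentres in class less than $p$

Write $\gamma_jN$ for the lower central series of a group $N$, with $\gamma_1N=N$. The following lemma uses Lazard's method [La].

**Lemma 4.1.** *Let $N$ be a nilpotent group of class less than $p$ such that every element of $[N,N]$ has $p$-power order. Let a group $\Theta$ act on $N$, and compatibly on a right $N$-torsor $Y$. If $Y$ has finite $\Theta$-orbits whose sizes have greatest common divisor $1$, then $Y$ has a fixed point.*

*Proof.* There is a $\Theta$-invariant formal sum $\sum_{i=1}^nm_i[y_i]$ of distinct points of $Y$, with nonzero integers $m_i$ and $\sum m_i=1$.

Let $\Phi$ be the free nilpotent group of class $p-1$ on $g_1,\dots,g_n$. Let $\mathfrak L$ be the free nilpotent Lie algebra of the same class over $\mathbf Z_{(p)}$ on $\xi_1,\dots,\xi_n$. The Baker–Campbell–Hausdorff series is $p$-integral in degrees less than $p$, so it makes $\mathfrak L$ a group.

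By the Magnus–Witt theorem, $\gamma_j\Phi/\gamma_{j+1}\Phi$ is free abelian, and $g_i\mapsto\xi_i$ identifies its tensor product with $\mathbf Z_{(p)}$ with the degree $j$ part of $\mathfrak L$. Thus $\Phi$ embeds in $\mathfrak L$.

Every element of $\mathfrak L$ has a prime-to-$p$ power in $\Phi$. Indeed, by induction on the class, some such power has the form $fz$, with $f\in\Phi$ and $z$ central of top degree. A further prime-to-$p$ power of $z$ lies in $\Phi$.

So there are an integer $d$ prime to $p$ and a word $w\in\Phi$ with $w=d\sum m_i\xi_i$. This word has two properties:

- (a) it is invariant under every permutation of the letters that preserves the weights $m_i$;
- (b) $w\equiv\prod g_i^{dm_i}\pmod{[\Phi,\Phi]}$.

For $b,y\in Y$, let $b^{-1}y\in N$ be the element carrying $b$ to $y$. Define
$$\beta(b)=w(b^{-1}y_1,\dots,b^{-1}y_n)\in N.$$
By (a), the map $\beta:Y\to N$ is $\Theta$-equivariant.

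For $j\ge2$ we construct a $\Theta$-stable $\gamma_jN$-orbit $Y_j\subset Y$ with $\beta(Y_j)\subset\gamma_jN$. Let $Y_2$ consist of the points $b$ with $\prod(b^{-1}y_i)^{m_i}\in\gamma_2N$. This is a single $\gamma_2N$-orbit because $\sum m_i=1$. It is $\Theta$-stable, and (b) gives $\beta(Y_2)\subset\gamma_2N$.

Suppose $Y_j$ is given. An element $z\in\gamma_jN$ is central modulo $\gamma_{j+1}N$, so (b) gives
$$\beta(bz)\equiv z^{-d}\beta(b)\pmod{\gamma_{j+1}N}.$$
The $d$-th power map is bijective on the abelian $p$-primary group $\gamma_jN/\gamma_{j+1}N$. Hence
$$Y_{j+1}=\{b\in Y_j:\beta(b)\in\gamma_{j+1}N\}$$
is a single $\gamma_{j+1}N$-orbit, and it is $\Theta$-stable. Since $\gamma_pN=1$, the set $Y_p$ is a fixed point. ∎

## 5. Proof of Theorem B

In this section $k$ has characteristic $p$ and $[k:k^p]=p$, as holds for local and global fields. Put $\Theta=\operatorname{Gal}(k_s/k)$.

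### 5.1. Structure theory

We use the following results of Conrad, Gabber and Prasad.

**(I)** The formation of $\mathscr R_{us}(G)$ commutes with separable extensions. The $k$-unipotent radical of $G/\mathscr R_{us}(G)$ is wound, meaning that it contains no copy of $\mathbf G_a$, and it stays wound over $k_s$. Tori act trivially on wound unipotent groups. See [CGP, B.3.4, B.3.5, B.4.4].

**(II)** Let $H$ be pseudo-reductive over $k$. The generalized standard presentation gives a central extension
$$1\to\widetilde C\xrightarrow{\;x\mapsto(x^{-1},\,j(x))\;}\widetilde H\rtimes C_H\xrightarrow{\;(x,c)\mapsto j(x)c\;}H\to1.\tag{5.1}$$
Here $j:\widetilde H\to H$ is a homomorphism. The groups $\widetilde C\subset\widetilde H$ and $C_H\subset H$ are commutative Cartan subgroups, and $C_H$ acts trivially on $\widetilde C$. The group $\widetilde H$ is a finite, possibly empty, product of Weil restrictions of groups that are absolutely simple and simply connected, basic exotic, or basic non-reduced.

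See [CGP, Thm. 5.1.1, Props. 10.1.4, 10.2.2], summarized in [R1, §2]. On the totally non-reduced direct factor of $H$, one takes $j$ to be the identity.

**(III)** There are finite extensions $k'_\alpha/k$, absolutely simple simply connected $k'_\alpha$-groups $\mathbf S_\alpha$, and a $\Theta$-equivariant isomorphism
$$S:=\widetilde H(k_s)\simeq\prod_\alpha(\mathrm R_{k'_\alpha/k}\mathbf S_\alpha)(k_s).\tag{5.2}$$
For the exotic and non-reduced factors, this is [CGP, Props. 7.3.3(1), 9.9.4].

As an abstract group, $S$ is thus a finite product of simply connected Chevalley groups $\mathbf S(K)$, with $K$ separably closed and $[K:K^p]=p$. Each such factor is perfect, and its proper normal subgroups are finite and central [St, §4].

### 5.2. Central extensions

**Lemma 5.1.** *Let $K$ be separably closed with $[K:K^p]=p$, and let $\mathbf S$ be a simple simply connected $K$-group. Every central extension of $\mathbf S(K)$ by an abelian group $A$ of $p$-power exponent splits.*

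*Proof.* We use the description of the universal central extension due to Steinberg and Matsumoto ([St, §7], [Ma, §5]). Its kernel is generated by symbols indexed by pairs $a,b\in K^\times$. Let $c(a,b)\in A$ be their images. It suffices to show that $c=1$.

The symbols satisfy
$$c(a,1)=1,\qquad c(a,b)=c(b^{-1},a)=c(a,-ab),$$
$$c(a,b)=c(a,(1-a)b)\ \ (a\ne1),\qquad c(a,b^2b')=c(a,b^2)\,c(a,b').$$
Moreover $(a,b)\mapsto c(a,b^2)$ is bimultiplicative. This last map is trivial on the pairs $(a,1-a)$, so it factors through Milnor's group $K_2(K)$.

That group is $p$-divisible. Indeed, $K^{1/p}/K$ has degree $p$, and the projection formula gives
$$\{a,b\}=N_{K^{1/p}/K}\{a,b^{1/p}\}=p\,N_{K^{1/p}/K}\{a^{1/p},b^{1/p}\}.$$
Hence $c(a,b^2)=1$. By the relations, $c(a,b)$ depends only on the square classes of $a$ and $b$, and it is trivial if either is a square. If $p$ is odd, every element of $K$ is a square and we are done.

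Let $p=2$, and let $a$ be a nonsquare. Then $K=K^2+aK^2$, so $b=x^2+ay^2$. If $y=0$, then $b$ is a square. If $x=0$, then $c(a,b)=c(a,-a)=1$. Otherwise put $a'=a(y/x)^2$. Then $c(a,b)=c(a',1-a')=1$. ∎

### 5.3. Reduction to a nilpotent group

The next proposition extends the pushout construction of [R1, §5.1].

**Proposition 5.2.** *Let $G$ be a smooth connected affine $k$-group with wound $k$-unipotent radical. Suppose its Cartan subgroups have class at most $n$, where $n\ge1$. There are exact sequences of discrete $\Theta$-groups*
$$1\to B\to\mathscr E\to G(k_s)\to1,\qquad 1\to S\to\mathscr E\to N\to1$$
*such that:*

1. *$B$ is central, and $H^i(\Theta',B)=0$ for all $i>0$ and all open subgroups $\Theta'\subset\Theta$;*
2. *$S$ has the form (5.2);*
3. *$N$ is nilpotent of class at most $n$, and $[N,N]$ has $p$-power exponent.*

*Proof.* Let $V$ be the $k$-unipotent radical, and let $\pi:G\to H=G/V$ be the quotient map. Apply (II) and (III) to $H$. Since $V$ and $\widetilde C$ are smooth, $\pi$ is surjective on $k_s$-points and (5.1) is exact on $k_s$-points.

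Conjugation in (5.1) gives an action of $H(k_s)$ on $S$. For this action $j$ is equivariant, and $j(x)$ acts as conjugation by $x$. Let $G(k_s)$ act on $S$ through $\pi$.

*Step 1: a Cartan subgroup.* Lift the maximal torus of $C_H$ to a maximal torus of $G$. Its centralizer $C$ maps onto $C_H$, and it contains $V$ by (I). So $C=\pi^{-1}(C_H)$. In particular $[C(k_s),C(k_s)]\subset V(k_s)$, and $V(k_s)$ has $p$-power exponent.

*Step 2: lifting $j$.* Let $Z$ be the centralizer of $V(k_s)$ in $G(k_s)$. We claim that $j(S)\subset\pi(Z)$.

Every torus of $H_{k_s}$ lifts isomorphically to a torus of $G_{k_s}$, because $V$ is unipotent. The lift centralizes $V$ by (I). So the normal subgroup $j^{-1}(\pi(Z))$ of $S$ contains the $k_s$-points of every torus of $\widetilde H_{k_s}$. Each factor of $\widetilde H_{k_s}$ contains a nontrivial torus. Hence this normal subgroup meets each Chevalley factor of $S$ in an infinite group, and so contains that factor. This proves the claim.

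It follows that
$$\{(x,g)\in S\times Z:\ j(x)=\pi(g)\}$$
is a central extension of $S$ by the centre of $V(k_s)$. By Lemma 5.1 it splits over each factor of $S$. The lifts of different factors commute, because their commutator pairing is bimultiplicative and the factors are perfect.

We obtain a homomorphism $\tilde\jmath:S\to Z$ with $\pi\tilde\jmath=j$. It is unique, since $S$ is perfect. By uniqueness it is equivariant for both $\Theta$ and $G(k_s)$.

*Step 3: a presentation of $G(k_s)$.* The map
$$S\rtimes C(k_s)\longrightarrow G(k_s),\qquad(x,c)\longmapsto\tilde\jmath(x)c$$
is a $\Theta$-equivariant homomorphism. It is surjective by (5.1), since $C=\pi^{-1}(C_H)$. Also by (5.1), we have $j^{-1}(C_H(k_s))=\widetilde C(k_s)$. So the kernel is
$$D=\{(x^{-1},\tilde\jmath(x)):\ x\in\widetilde C(k_s)\}.$$
This subgroup is central. It commutes with $S$ because $\tilde\jmath(x)$ acts as conjugation by $x$. It commutes with $C(k_s)$ because $C(k_s)$ fixes $x$, and hence centralizes $\tilde\jmath(x)$.

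*Step 4: the pushout.* Embed the discrete $\Theta$-module $D$ in the coinduced module $B$ of continuous maps $\Theta\to D$. This module has the vanishing property in (1) [S2, I, §2.5]. Let
$$\mathscr E=\big((S\rtimes C(k_s))\times B\big)/D,$$
with $D$ embedded antidiagonally. This is a central extension of $G(k_s)$ by $B$.

Since $D\to B$ is injective, $S$ embeds in $\mathscr E$ as a normal subgroup. The group $N=\mathscr E/S$ is a quotient of $C(k_s)\times B$. Step 1 now gives (3). ∎

### 5.4. End of the proof

Let $X_1,X_2$ be $G$-torsors that become isomorphic over every $k_i$. Then $\operatorname{Isom}_G(X_1,X_2)$ is a torsor under a $k_s/k$-form of $G$. By (I), this form satisfies the hypothesis of Theorem B. So it suffices to show that a $G$-torsor $X$ with a zero-cycle of degree one is trivial.

Torsors under split unipotent groups are trivial, so every rational point of $X/\mathscr R_{us}(G)$ lifts to $X$. We may therefore assume that $\mathscr R_{us}(G)=1$, and apply Proposition 5.2 with $n=p-1$.

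The index of a smooth variety is the greatest common divisor of the degrees of its separable closed points [GLL, Thm. 9.2]. Hence the class $\xi\in H^1(\Theta,G(k_s))$ of $X$ is trivial on open subgroups $\Theta_i$ whose indices have greatest common divisor $1$. We now use the exact sequences of [S2, I, §§5.5, 5.7].

Since $H^2(\Theta,B)=0$, the class $\xi$ lifts to some $\eta\in H^1(\Theta,\mathscr E)$. Since $H^1(\Theta_i,B)=0$, the class $\eta$ is trivial on every $\Theta_i$.

The image of $\eta$ in $H^1(\Theta,N)$ is thus represented by a torsor with a $\Theta_i$-fixed point for each $i$. The orbit of that point has size dividing $[\Theta:\Theta_i]$. By Lemma 4.1, the torsor is trivial.

So $\eta$ comes from
$$H^1(\Theta,S)=\prod_\alpha H^1(k'_\alpha,\mathbf S_\alpha),$$
where the equality is Shapiro's lemma [Oe, IV, §2.3]. Simply connected semisimple groups have trivial $H^1$ over global function fields [Ha, Satz A] and over local function fields [BT, Thm. 4.7]. Hence $\eta$ is trivial, and so is $\xi$. ∎

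**Remark 5.3.** Pseudo-reductive groups have commutative Cartan subgroups [CGP, Prop. 1.2.4], so Theorem B applies to them.

It also applies to every unirational $G$. To see this, we may assume that $\mathscr R_{us}(G)=1$ and $k=k_s$. A Cartan subgroup $C$ is a direct factor, as a variety, of an open subset of $G$ [CGP, Prop. 2.1.8]. So $C$ is unirational. It is an extension of a commutative pseudo-reductive group by a wound group, so it contains no $\mathbf G_a$. Rosengarten [R2] proves that a solvable unirational group containing no $\mathbf G_a$ has nilpotency class at most the degree of imperfection of the field. Here that degree is $1$, so $C$ is commutative.

## References

- **[BMR]** M. Bate, B. Martin, G. Röhrle, *On a question of Külshammer for representations of finite groups in reductive groups*, arXiv:1505.00377.
- **[BL]** E. Bayer-Fluckiger, H. W. Lenstra, *Forms in odd degree extensions and self-dual normal bases*, Amer. J. Math. 112 (1990).
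- **[Bh]** N. Bhaskhar, *On Serre's injectivity question and norm principle*, arXiv:1511.00311.
- **[Bl]** J. Black, *Zero cycles of degree one on principal homogeneous spaces*, J. Algebra 334 (2011).
- **[BT]** F. Bruhat, J. Tits, *Groupes algébriques sur un corps local III*, J. Fac. Sci. Univ. Tokyo 34 (1987).
- **[CGP]** B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge, 2015.
- **[Đ]** A. Đonlagić, *Separable pseudo-reductive bands with applications to rational points*, arXiv:2510.12973.
- **[Fl]** M. Florence, *Zéro-cycles de degré un sur les espaces homogènes*, IMRN (2004).
- **[FJ]** M. Fried, M. Jarden, *Field arithmetic*, 3rd ed., Springer, 2008.
- **[GLL]** O. Gabber, Q. Liu, D. Lorenzini, *The index of an algebraic variety*, Invent. Math. 192 (2013).
- **[GS]** R. Gordon-Sarney, V. Suresh, *Totaro's question on zero-cycles on torsors*, arXiv:1702.00516.
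- **[Ha]** G. Harder, *Über die Galoiskohomologie halbeinfacher algebraischer Gruppen III*, J. reine angew. Math. 274/275 (1975).
- **[La]** M. Lazard, *Sur les groupes nilpotents et les anneaux de Lie*, Ann. Sci. ENS 71 (1954).
- **[Loc]** *Cohomology of pseudo-reductive groups over local function fields*, arXiv:2611.34570.
- **[LS]** G. Losey, S. Stonehewer, *Local conjugacy in finite soluble groups*, Quart. J. Math. 30 (1979).
- **[Ma]** H. Matsumoto, *Sur les sous-groupes arithmétiques des groupes semi-simples déployés*, Ann. Sci. ENS 2 (1969).
- **[Oe]** J. Oesterlé, *Nombres de Tamagawa et groupes unipotents en caractéristique p*, Invent. Math. 78 (1984).
- **[ORS]** D. Ofek, Z. Reichstein, F. Scavia, *Finite abelian subgroups of algebraic groups*, arXiv:2608.01595.
- **[Pa]** R. Parimala, *Homogeneous varieties: zero-cycles of degree one versus rational points*, Asian J. Math. 9 (2005).
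- **[R1]** Z. Rosengarten, *Tamagawa numbers and other invariants of pseudo-reductive groups over global function fields*, Algebra Number Theory 15 (2021).
- **[R2]** Z. Rosengarten, *Rigidity and unirational groups*, arXiv:2307.04649.
- **[Sa]** J.-J. Sansuc, *Groupe de Brauer et arithmétique des groupes algébriques linéaires sur un corps de nombres*, J. reine angew. Math. 327 (1981).
- **[Sc]** F. Scavia, *The norm principle for extended Clifford groups*, arXiv:2609.30607.
- **[S1]** J.-P. Serre, *Cohomologie galoisienne: progrès et problèmes*, Astérisque 227 (1995).
- **[S2]** J.-P. Serre, *Galois cohomology*, Springer, 1997.
- **[St]** R. Steinberg, *Lectures on Chevalley groups*, Yale, 1968.
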